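\documentclass[12pt,a4paper]{amsart}
\usepackage{amscd,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{ntn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cocycle}{\mathfrak{s}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}

\title[Direct limits and coverings of $k$-graphs]{An elementary proof of the direct-limit theorem for coverings of $k$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumjian, Pask and Sims assemble a sequence of coverings of $k$-graphs into a
$(k+1)$-graph, and prove that a full corner of its $C^*$-algebra is a direct
limit of matrix algebras over the $k$-graph algebras. We give a short proof of
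their theorem, in its original generality, from the universal property alone.
We describe the whole $(k+1)$-graph algebra as a direct limit in which each
generator is a matrix with a single nonzero entry. The corner and its
$K$-theory can then be read off.
\end{abstract}

\maketitle

\section{Introduction}

A $k$-graph is a category whose morphisms behave like paths in a directed graph,
except that their lengths lie in $\NN^k$. Its $C^*$-algebra is universal for
partial isometries indexed by the paths and subject to relations of
Cuntz-Krieger type. These algebras were introduced by Kumjian and Pask
\cite{KP}, and were extended to locally convex $k$-graphs by Raeburn, Sims and
Yeend \cite{RSY}.

Graph algebras are well suited to modelling direct limits. An AF algebra is a
full corner in the algebra of a Bratteli diagram \cite{D}, and Pask, Raeburn,
R{\o}rdam and Sims obtained many direct limits of circle algebras from
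$2$-graphs in a similar way \cite{PRRS}. One of their $2$-graphs consists of
cycles of lengths $1,2,4,\dots$, each joined to its predecessor along a double
covering. Its algebra is Morita equivalent to a Bunce-Deddens algebra.

Kumjian, Pask and Sims \cite{KPS} replaced these cycles by an arbitrary sequence
of finite coverings $p_n:\Lambda_{n+1}\to\Lambda_n$ of row-finite locally convex
$k$-graphs, with multiplicities and permutation cocycles. They built a
$(k+1)$-graph $\Sigma$ from this data. Their main theorem
\cite[Theorem~3.8]{KPS} identifies a full corner of $C^*(\Sigma)$ with a direct
limit of matrix algebras over the $C^*(\Lambda_n)$, and so computes
$K_*(C^*(\Sigma))$. The construction was later related to coactions and
topological $k$-graphs \cite{PQS}, placed in the framework of $k$-morphs
\cite{KPS2}, and extended to twisted algebras \cite{PSS}.

The proof in \cite{KPS}, like its predecessor in \cite{PRRS}, works inside the
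$(k+1)$-graph algebra. It locates the $k$-graph algebras there by means of the
gauge-invariant uniqueness theorem, and defines the connecting maps by analysing
corners for a tower with two levels. It then repeats the analysis for finite
towers, and compares the matrix units in successive corners
\cite[Propositions~3.2, 3.6 and~3.7]{KPS}.

Our aim is to show that this analysis can be avoided by describing the whole
algebra rather than the corner. A path in $\Sigma$ is just a pair $[w,\gamma]$
consisting of a word $w$ and a path $\gamma$ in some $\Lambda_n$. Sending
$s_{[w,\gamma]}$ to the matrix whose only nonzero entry is $s_\gamma$, in the row
indexed by $w$ and the column indexed by the empty word, gives an isomorphism of
$C^*(\Sigma)$ onto a direct limit, and we can write down its inverse. One
argument handles the finite and infinite towers together. It needs no gauge
action, no uniqueness theorem and no Morita theory. It does not even use that
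the universal generators are nonzero.

In Section~\ref{sec:graph} we construct $\Sigma$ directly from its composition
law. In Section~\ref{sec:algebra} we define the connecting maps by a formula
(Proposition~\ref{prp:embedding}), establish the isomorphism just described
(Proposition~\ref{prp:model}), and deduce the theorem of Kumjian, Pask and Sims
(Theorem~\ref{thm:main}). No result of \cite{KPS} is assumed, and the only facts
about $K$-theory used are its continuity and its invariance under passing to
matrices. Section~\ref{sec:K} is not needed for the main theorem. It shows that
the formula for the connecting maps also shortens their computation in
$K$-theory when $k=1$.

Several ingredients come from earlier work. Indexing matrices by paths is the
standard device for graphs without cycles \cite[Section~2]{KPR}. The two-level
case of Proposition~\ref{prp:model}, and the formula for the connecting map in
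multiplicity one, appear in \cite[Remark~3.5]{KPS} as consequences of the
analysis there. Our proof that the connecting maps are injective is the familiar
transfer argument of averaging over the fibres of a finite covering. The
representation it uses is a concrete form of the reversed covering $k$-morph of
\cite[Section~3]{KPS2}.

\section{The $(k+1)$-graph of a tower of coverings}\label{sec:graph}

Our terminology follows \cite{KP,PQR,RSY}. A \emph{$k$-graph} is a countable
category $\Lambda$ with a functor $d:\Lambda\to\NN^k$ such that each
decomposition $d(\lambda)=q+q'$ comes from exactly one factorisation
$\lambda=\mu\nu$ with $d(\mu)=q$ and $d(\nu)=q'$. We put $\Lambda^q=d^{-1}(q)$,
identify the objects with the set $\Lambda^0$ of \emph{vertices}, and write $r$
and $s$ for codomain and domain. For $X\subset\Lambda$ and $v\in\Lambda^0$, put
$vX=X\cap r^{-1}(v)$ and $Xv=X\cap s^{-1}(v)$. With $e_1,\dots,e_k$ the
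generators of $\NN^k$, let
\[
\Lambda^{\le q}=\{\lambda : d(\lambda)\le q,\text{ and }
s(\lambda)\Lambda^{e_a}=\emptyset\text{ if }d(\lambda)+e_a\le q\}.
\]
We call $\Lambda$ \emph{row-finite} if every $v\Lambda^q$ is finite. We call it
\emph{locally convex} if $s(f)\Lambda^{e_b}\ne\emptyset$ whenever $a\ne b$,
$f\in\Lambda^{e_a}$ and $r(f)\Lambda^{e_b}\ne\emptyset$. We abbreviate
$\{1,\dots,m\}$ to $[m]$, and write $S_m$ for its permutation group.

\begin{dfn}[\cite{PQR,KPS}]
A \emph{covering} is a surjective degree-preserving functor $p:\Gamma\to\Lambda$
between $k$-graphs which restricts to bijections $u\Gamma\to p(u)\Lambda$ and
$\Gamma u\to\Lambda p(u)$ for every $u\in\Gamma^0$. A \emph{covering system}
$(\Lambda,\Gamma,p,m,\cocycle)$ consists of a covering $p:\Gamma\to\Lambda$, an
integer $m\ge1$ and a functor $\cocycle:\Gamma\to S_m$. It is \emph{row-finite}
if $\Lambda$ and $\Gamma$ are row-finite and $p^{-1}(v)$ is finite for every
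$v\in\Lambda^0$.
\end{dfn}

The elements of $p^{-1}(\lambda)$ are the \emph{lifts} of $\lambda$. The maps $r$
and $s$ carry them bijectively onto $p^{-1}(r(\lambda))$ and
$p^{-1}(s(\lambda))$ respectively. Also, $p$ maps $u\Gamma^{\le q}$ bijectively
onto $p(u)\Lambda^{\le q}$.

From now on, $(\Lambda_n,\Lambda_{n+1},p_n,m_n,\cocycle_n)_{n=1}^\infty$ is a
sequence of row-finite covering systems of locally convex $k$-graphs.

\begin{ntn}
For $i\le n$, let $p_{i,n}=p_i\circ\dots\circ p_{n-1}:\Lambda_n\to\Lambda_i$,
which is again a covering. Let $W_{i,n}$ be the set of words
$l_il_{i+1}\cdots l_{n-1}$ with $l_j\in[m_j]$. Thus $p_{n,n}=\id$, and $W_{n,n}$
contains only the empty word $\eps$. Put $W_n=\bigsqcup_{i=1}^nW_{i,n}$.

Each $\gamma\in\Lambda_n$ defines a permutation $w\mapsto\gamma\cdot w$ of
$W_{i,n}$, which replaces each letter $l_j$ by
$\cocycle_j(p_{j+1,n}(\gamma))l_j$. Vertices act trivially, and
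\begin{equation}\label{eq:action}
(\gamma\gamma')\cdot z=\gamma\cdot(\gamma'\cdot z),\qquad
\gamma\cdot(wz)=(p_{j,n}(\gamma)\cdot w)(\gamma\cdot z)
\end{equation}
for composable $\gamma,\gamma'\in\Lambda_n$, $w\in W_{i,j}$ and $z\in W_{j,n}$.
\end{ntn}

For $1\le N\le\infty$, let
\[
\Sigma_N=\bigsqcup_{n\le N}W_n\times\Lambda_n,\qquad \Sigma=\Sigma_\infty;
\]
here and below, lower-case indices are finite. We write $[w,\gamma]$ for the
elements of $\Sigma_N$, and identify $\gamma\in\Lambda_n$ with $[\eps,\gamma]$.
For $w\in W_{i,n}$ and $\gamma\in\Lambda_n$, define
\[
r([w,\gamma])=p_{i,n}(r(\gamma)),\quad s([w,\gamma])=s(\gamma),\quad
d([w,\gamma])=(d(\gamma),n-i).
\]
If $\lambda\in\Lambda_j$, $\mu\in\Lambda_n$ and $s([w,\lambda])=r([z,\mu])$, let
$\gamma\in\Lambda_n$ be the lift of $\lambda$ with $s(\gamma)=r(\mu)$, and define
\begin{equation}\label{eq:product}
[w,\lambda][z,\mu]=[w(\gamma\cdot z),\gamma\mu].
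\end{equation}

\begin{prop}\label{prp:graph}
Each $\Sigma_N$ is a row-finite locally convex $(k+1)$-graph. If
$v\in\Lambda_i^0$ with $i\le N$, if $(q,h)\in\NN^k\times\NN$, and if
$n=\min\{i+h,N\}$, then
\begin{equation}\label{eq:le}
v\Sigma_N^{\le(q,h)}=\{[z,\gamma] : z\in W_{i,n},\ \gamma\in\Lambda_n^{\le q},\
p_{i,n}(r(\gamma))=v\}.
\end{equation}
\end{prop}

\begin{proof}
The product respects $r$, $s$ and $d$, and the vertices of the $\Lambda_n$ act as
identities. Take a composable triple $[w,\lambda],[z,\mu],[y,\nu]$ with
$\mu\in\Lambda_j$ and $\nu\in\Lambda_n$. Lift $\lambda,\mu$ to
$\alpha,\beta\in\Lambda_n$ so that $\alpha\beta\nu$ is defined.
By~\eqref{eq:action}, both bracketings of the triple equal
\[
[\,w\,(p_{j,n}(\alpha)\cdot z)\,((\alpha\beta)\cdot y),\ \alpha\beta\nu\,].
\]
So $\Sigma_N$ is a category. A decomposition of the degree of a path $[y,\nu]$
determines splittings $y=wz'$ and $\nu=\gamma\mu$, say with $z'\in W_{j,n}$.
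By~\eqref{eq:product}, the unique corresponding factorisation is
$[w,p_{j,n}(\gamma)][z,\mu]$, where $z$ solves $\gamma\cdot z=z'$.
Row-finiteness holds because the $\Lambda_n$ are row-finite and the $p_{i,n}$
have finite fibres.

A vertex of $\Lambda_n$ receives the same edges of degrees $e_1,\dots,e_k$ in
$\Sigma_N$ as in $\Lambda_n$. It receives an edge of degree $e_{k+1}$ exactly
when $n<N$. Further, $u\in\Lambda_{n+1}^0$ receives an edge of degree $e_a$,
$a\le k$, exactly when $p_n(u)$ does. These observations give local convexity
and~\eqref{eq:le}.
\end{proof}

\begin{rmk}
The edges of degree $e_{k+1}$ are the paths $e(u,l):=[l,u]$ with
$u\in\Lambda_{n+1}^0$ and $l\in[m_n]$. For $\gamma\in\Lambda_{n+1}$,
equation~\eqref{eq:product} gives
\[
e(r(\gamma),l)\,\gamma=p_n(\gamma)\,e(s(\gamma),\cocycle_n(\gamma)^{-1}l).
\]
This is the rule by which the towers are defined in \cite[Proposition~2.7 and
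Corollary~2.11]{KPS}. It determines the $(k+1)$-graph: every path factorises
uniquely as a string of edges $e(u,l)$ followed by a path in some $\Lambda_n$,
and repeated use of the rule then forces~\eqref{eq:product}. So $\Sigma_n$ is the
graph denoted $\mathbf{\Lambda}_n$ in \cite{KPS}, and $\Sigma$ is the infinite
tower constructed there.
\end{rmk}

\section{$C^*$-algebras of towers of coverings}\label{sec:algebra}

We first construct the connecting maps, then describe $C^*(\Sigma_N)$, and
finally read off the main result, Theorem~\ref{thm:main}.

For a row-finite locally convex $k$-graph $\Lambda$, a \emph{Cuntz-Krieger
$\Lambda$-family} \cite{RSY} is a family $\{t_\lambda:\lambda\in\Lambda\}$ in a
$C^*$-algebra such that
\begin{itemize}
\item[(CK1)] the $t_v$, $v\in\Lambda^0$, are mutually orthogonal projections;
\item[(CK2)] $t_\lambda t_\mu=t_{\lambda\mu}$ if $s(\lambda)=r(\mu)$;
\item[(CK3)] $t_\lambda^*t_\lambda=t_{s(\lambda)}$; and
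\item[(CK4)] $t_v=\sum_{\lambda\in v\Lambda^{\le q}}t_\lambda t_\lambda^*$ for
$v\in\Lambda^0$ and $q\in\NN^k$.
\end{itemize}
The algebra $C^*(\Lambda)$ is generated by a universal such family
$\{s_\lambda\}$. We use two immediate consequences of the relations. The finite
sums of distinct vertex projections $s_v$ form an approximate identity. Also,
since $\Lambda^q\subset\Lambda^{\le q}$, distinct paths of the same degree give
partial isometries with orthogonal ranges.

We write $\theta_{x,y}$ for the matrix units on $\ell^2(X)$, and $M_X$ for their
span when $X$ is finite. For $\sigma\in S_m$, let
$U_\sigma=\sum_l\theta_{\sigma l,l}\in M_m$.

\begin{prop}\label{prp:embedding}
Let $(\Lambda,\Gamma,p,m,\cocycle)$ be a row-finite covering system of locally
convex $k$-graphs. There is an injective homomorphism
$\iota_{p,\cocycle}:C^*(\Lambda)\to M_m\otimes C^*(\Gamma)$ such that
\begin{equation}\label{eq:iota}
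\iota_{p,\cocycle}(s_\lambda)=\sum_{p(\gamma)=\lambda}
U_{\cocycle(\gamma)}\otimes s_\gamma .
\end{equation}
\end{prop}

\begin{proof}
Since $\cocycle$ is a functor, the elements
$U_{\cocycle(\gamma)}\otimes s_\gamma$ form a Cuntz-Krieger $\Gamma$-family. Let
$t_\lambda$ be the sum in~\eqref{eq:iota}. Distinct lifts of $\lambda$ have
distinct ranges and distinct sources, so $t_\lambda^*t_\lambda$ and
$t_\lambda t_\lambda^*$ have no cross terms. Now (CK1) and (CK3) are clear. Each
lift of $\lambda\mu$ is uniquely a lift of $\lambda$ followed by a lift of $\mu$,
which gives (CK2). The bijections $u\Gamma^{\le q}\to p(u)\Lambda^{\le q}$ give
(CK4). So $\iota_{p,\cocycle}$ exists.

For injectivity, represent $C^*(\Lambda)$ faithfully and nondegenerately on $H$,
so that $H=\bigoplus_v s_vH$. The operators
$\theta_{r(\gamma),s(\gamma)}\otimes s_{p(\gamma)}$ on $\ell^2(\Gamma^0)\otimes H$
satisfy (CK1)--(CK3), and the same bijections give (CK4). Let $\rho$ be the
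resulting representation of $C^*(\Gamma)$, and put
$\kappa=(\id\otimes\rho)\circ\iota_{p,\cocycle}$. Then
\[
\kappa(s_\lambda)=R_\lambda\otimes s_\lambda,\quad\text{where}\quad
R_\lambda=\sum_{p(\gamma)=\lambda}U_{\cocycle(\gamma)}\otimes
\theta_{r(\gamma),s(\gamma)} .
\]
Let $c_v\in\ell^2([m]\times\Gamma^0)$ be the normalised indicator function of the
finite nonempty set $F_v=[m]\times p^{-1}(v)$. The operator $R_\lambda$
implements a bijection of $F_{s(\lambda)}$ onto $F_{r(\lambda)}$, so
$R_\lambda c_{s(\lambda)}=c_{r(\lambda)}$ and
$R_\lambda^*c_{r(\lambda)}=c_{s(\lambda)}$. Hence the isometry $J$ defined by
$Jx=c_v\otimes x$ for $x\in s_vH$ satisfies $\kappa(a)J=Ja$ for $a=s_\lambda$ and
for $a=s_\lambda^*$, and therefore for all $a\in C^*(\Lambda)$. So $\kappa$ is
injective, and hence so is $\iota_{p,\cocycle}$.
\end{proof}

\begin{ntn}
Let $D_n=M_{W_n}\otimes C^*(\Lambda_n)$. The words of $W_{n+1}$ other than $\eps$
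are the $wl$ with $w\in W_n$ and $l\in[m_n]$. So the identification
$\theta_{w,w'}\otimes\theta_{l,l'}=\theta_{wl,w'l'}$ makes
$M_{W_n}\otimes M_{m_n}$ a corner of $M_{W_{n+1}}$. We use
$\id\otimes\iota_{p_n,\cocycle_n}$ to regard $D_n$ as a subalgebra of $D_{n+1}$,
and we put $D_\infty=\varinjlim D_n=\overline{\bigcup_nD_n}$. Iterating
\eqref{eq:iota} with the help of~\eqref{eq:action}, we find that for $j\le n$,
$w,w'\in W_j$ and $\lambda\in\Lambda_j$,
\begin{equation}\label{eq:expand}
\theta_{w,w'}\otimes s_\lambda=\sum_{z\in W_{j,n}}\ \sum_{p_{j,n}(\gamma)=\lambda}
\theta_{w(\gamma\cdot z),\,w'z}\otimes s_\gamma\quad\text{in }D_n.
\end{equation}
\end{ntn}

\begin{prop}\label{prp:model}
For $w\in W_n$ and $\gamma\in\Lambda_n$, let
\[
T_{[w,\gamma]}=\theta_{w,\eps}\otimes s_\gamma\in D_n .
\]
For each $1\le N\le\infty$, there is an isomorphism $C^*(\Sigma_N)\to D_N$ which
carries $s_\xi$ to $T_\xi$ for all $\xi\in\Sigma_N$.
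\end{prop}

\begin{proof}
We first show that the $T_\xi$ form a Cuntz-Krieger $\Sigma_N$-family. Relation
(CK3) is clear. For $v\in\Lambda_i^0$ and $n\ge i$, equation~\eqref{eq:expand}
reads
\begin{equation}\label{eq:vertex}
T_v=\sum_{z\in W_{i,n}}\ \sum_{p_{i,n}(u)=v}\theta_{z,z}\otimes s_u .
\end{equation}
Distinct vertices involve disjoint sets of pairs $(z,u)$, so (CK1) holds. If we
replace each $s_u$ in~\eqref{eq:vertex} by
$\sum_{\gamma\in u\Lambda_n^{\le q}}s_\gamma s_\gamma^*$ and compare
with~\eqref{eq:le}, we obtain (CK4). For (CK2), take $[w,\lambda]$, $[z,\mu]$ and
$\gamma$ as in~\eqref{eq:product}, and expand $T_{[w,\lambda]}$
by~\eqref{eq:expand}. Only the term indexed by $z$ and $\gamma$ survives
multiplication by $T_{[z,\mu]}=\theta_{z,\eps}\otimes s_\mu$, so
\[
T_{[w,\lambda]}T_{[z,\mu]}=\theta_{w(\gamma\cdot z),\eps}\otimes s_{\gamma\mu}
=T_{[w,\lambda][z,\mu]} .
\]
Thus there is a homomorphism $\pi:C^*(\Sigma_N)\to D_N$ with $\pi(s_\xi)=T_\xi$.
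It is surjective, because
$\theta_{w,w'}\otimes s_\gamma=T_{[w,\gamma]}T_{[w',s(\gamma)]}^*$ shows that
$D_n$ is generated by the $T_\xi$ with $s(\xi)\in\Lambda_n^0$.

To construct the inverse, represent $C^*(\Sigma_N)$ faithfully on a Hilbert space
and fix $n\le N$. The generators indexed by $\Lambda_n\subset\Sigma_N$ form a
Cuntz-Krieger $\Lambda_n$-family, so they give a homomorphism
$\jmath_n:C^*(\Lambda_n)\to C^*(\Sigma_N)$. The partial isometries $s_{[w,u]}$,
for $w\in W_n$ and $u\in\Lambda_n^0$, have mutually orthogonal ranges: words of
the same length give paths of the same degree, and words of different lengths
give paths with different ranges. Hence the sums
\[
V_w=\sum_{u\in\Lambda_n^0}s_{[w,u]}
\]
converge strongly, and $V_w^*V_{w'}=\delta_{w,w'}V_\eps$. The projection $V_\eps$
acts as an identity on the range of $\jmath_n$, so
\[
\psi_n(\theta_{w,w'}\otimes a)=V_w\,\jmath_n(a)\,V_{w'}^*
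\]
defines a representation of $D_n$. For $\gamma\in\Lambda_n$ we have
$\psi_n(T_{[w,\gamma]})=s_{[w,r(\gamma)]}s_\gamma=s_{[w,\gamma]}$. In particular,
$\psi_n$ takes values in $C^*(\Sigma_N)$.

Suppose that $n<N$ and $s(\xi)\in\Lambda_n^0$. Applying (CK2) and (CK4) to each
of the families $T$ and $s$, with $f$ running over $s(\xi)\Sigma_N^{e_{k+1}}$, we
get
\[
\psi_{n+1}(T_\xi)=\psi_{n+1}\Big(\sum_fT_{\xi f}T_f^*\Big)
=\sum_fs_{\xi f}s_f^*=s_\xi=\psi_n(T_\xi).
\]
So $\psi_{n+1}$ extends $\psi_n$, and the $\psi_n$ define a homomorphism
$\psi:D_N\to C^*(\Sigma_N)$ with $\psi(T_\xi)=s_\xi$ for all $\xi$. Hence
$\psi\circ\pi=\id$, and $\pi$ is an isomorphism.
\end{proof}

\begin{rmk}
Our $\iota_{p,\cocycle}$ is the map of that name in \cite{KPS}. To see this, take
$N=2$ and let the given covering system be the first term of the sequence. The
isomorphism $\phi$ of \cite[Proposition~3.2(4)]{KPS} is then the restriction of
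$\psi_2$ to $M_{m_1}\otimes C^*(\Lambda_2)$. The embedding is defined in
\cite[Proposition~3.2(5)]{KPS} as $\phi^{-1}\circ\jmath_1$, and this
is~\eqref{eq:iota} because $\psi_2$ extends $\psi_1=\jmath_1$.
\end{rmk}

We can now prove \cite[Theorem~3.8]{KPS}.

\begin{thm}\label{thm:main}
Let $(\Lambda_n,\Lambda_{n+1},p_n,m_n,\cocycle_n)_{n=1}^\infty$ be a sequence of
row-finite covering systems of locally convex $k$-graphs, and let $\Sigma_n$ and
$\Sigma$ be the associated $(k+1)$-graphs.
\begin{enumerate}
\item The map $s_\xi\mapsto s_\xi$ embeds each $C^*(\Sigma_n)$ in $C^*(\Sigma)$,
and
\[\textstyle
C^*(\Sigma)=\overline{\bigcup_{n=1}^\infty C^*(\Sigma_n)}.
\]
\item For each $1\le N\le\infty$, the sum $\sum_{v\in\Lambda_1^0}s_v$ converges
strictly to a full projection $P_1\in\mathcal{M}(C^*(\Sigma_N))$.
\item There is an isomorphism
\[
P_1C^*(\Sigma)P_1\cong\varinjlim\big(M_{m_1\cdots m_{n-1}}(C^*(\Lambda_n)),\
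\id\otimes\iota_{p_n,\cocycle_n}\big).
\]
\item The inclusion of $P_1C^*(\Sigma)P_1$ in $C^*(\Sigma)$ induces an
isomorphism in $K$-theory, and
\[
K_*(C^*(\Sigma))\cong K_*(P_1C^*(\Sigma)P_1)\cong
\varinjlim\big(K_*(C^*(\Lambda_n)),(\iota_{p_n,\cocycle_n})_*\big).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Use Proposition~\ref{prp:model} to identify each $C^*(\Sigma_N)$ with $D_N$.
Since $T_\xi$ does not depend on $N$, statement~(1) is the definition of
$D_\infty$.

Let $Q_n=\sum_{z\in W_{1,n}}\theta_{z,z}\in M_{W_n}$. For finite
$F\subset\Lambda_1^0$, equation~\eqref{eq:vertex} gives
\[
\sum_{v\in F}T_v=Q_n\otimes\sum_{p_{1,n}(u)\in F}s_u\quad\text{in }D_n,
\]
and the sums on the right form an approximate identity for $C^*(\Lambda_n)$. The
sums on the left are projections, and $\bigcup_{n\le N}D_n$ is dense in $D_N$. So
they converge strictly to a projection $P_1\in\mathcal{M}(D_N)$ which acts on
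each $D_n$ as $Q_n\otimes1$. Hence
\[
P_1D_nP_1=M_{W_{1,n}}\otimes C^*(\Lambda_n)\subset
M_{W_n}\otimes C^*(\Lambda_n)=D_n .
\]
This corner generates $D_n$ as an ideal for every $n$, which proves~(2). The
corners have dense union in $P_1D_\infty P_1$, their inclusions are the maps
$\id\otimes\iota_{p_n,\cocycle_n}$, and $|W_{1,n}|=m_1\cdots m_{n-1}$. This
proves~(3).

Finally, matrix stability identifies both $K_*(P_1D_nP_1)$ and $K_*(D_n)$ with
$K_*(C^*(\Lambda_n))$. Under these identifications $P_1D_nP_1\subset D_n$ induces
the identity, and the connecting maps induce $(\iota_{p_n,\cocycle_n})_*$.
Continuity of $K$-theory now gives~(4).
\end{proof}

\begin{example}
Suppose that every $m_n=1$. Then $W_n$ contains one word from each $W_{i,n}$,
which we label by $i$. So $D_n=M_n\otimes C^*(\Lambda_n)$, with $M_n$ included in
$M_{n+1}$ as the top left corner. Proposition~\ref{prp:model} therefore gives
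\[
C^*(\Sigma)\cong\mathcal{K}\otimes
\varinjlim\big(C^*(\Lambda_n),\iota_{p_n,\cocycle_n}\big).
\]
For the tower of cycles in the introduction, this is the stabilised
Bunce-Deddens algebra of type $2^\infty$.
\end{example}

\section{$K$-theory}\label{sec:K}

To apply Theorem~\ref{thm:main}(4), one must compute $(\iota_{p,\cocycle})_*$.
For $1$-graphs this is done in \cite[Theorem~5.1]{KPS}, using skew products and
the dual Pimsner-Voiculescu sequence. We point out that it also follows quickly
from~\eqref{eq:iota} if the $K$-groups are computed from the Toeplitz extension.

Let $\Lambda$ be a row-finite $1$-graph in which every vertex receives an edge,
and let $A_\Lambda(v,v')=|v\Lambda^1v'|$. Let $\mathcal{T}_\Lambda$ be the
universal $C^*$-algebra generated by elements $t_\lambda$ satisfying
(CK1)--(CK3) and
\[
\Delta_v:=t_v-\sum_{f\in v\Lambda^1}t_ft_f^*\ge0\qquad(v\in\Lambda^0).
\]
We quote two standard facts (see \cite[Theorem~4.4]{Pim}, \cite[Section~4]{FR}
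and \cite[Section~8]{Kat}). First, the kernel $I_\Lambda$ of
$\mathcal{T}_\Lambda\to C^*(\Lambda)$ is a direct sum, indexed by $\Lambda^0$, of
algebras of compact operators, and $\Delta_v$ is a minimal projection in the
summand indexed by $v$. Second, $K_1(\mathcal{T}_\Lambda)=0$, and
$K_0(\mathcal{T}_\Lambda)$ is free abelian on the classes $[t_v]$. We use the
bases $\{[\Delta_v]\}$ and $\{[t_v]\}$ to identify $K_0(I_\Lambda)$ and
$K_0(\mathcal{T}_\Lambda)$ with the free abelian group $\ZZ\Lambda^0$ on
generators $\delta_v$.

\begin{prop}
Let $(\Lambda,\Gamma,p,m,\cocycle)$ be a row-finite covering system of $1$-graphs
in which every vertex receives an edge. Write $\iota=\iota_{p,\cocycle}$, and
define $p^*\delta_v=\sum_{p(u)=v}\delta_u$. There is a commuting diagram with
exact rows
\[
\begin{CD}
0\to K_1(C^*(\Lambda)) @>>> \ZZ\Lambda^0 @>{1-A_\Lambda^t}>> \ZZ\Lambda^0 @>>>
K_0(C^*(\Lambda))\to0\\
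@VV{\iota_*}V @VV{mp^*}V @VV{mp^*}V @VV{\iota_*}V\\
0\to K_1(C^*(\Gamma)) @>>> \ZZ\Gamma^0 @>{1-A_\Gamma^t}>> \ZZ\Gamma^0 @>>>
K_0(C^*(\Gamma))\to0.
\end{CD}
\]
\end{prop}

\begin{proof}
Since $[\Delta_v]=[t_v]-\sum_{f\in v\Lambda^1}[t_{s(f)}]$ in
$K_0(\mathcal{T}_\Lambda)$, the rows are the six-term sequences of the two
Toeplitz extensions. As in the first paragraph of the proof of
Proposition~\ref{prp:embedding}, formula~\eqref{eq:iota} with $t$ in place of $s$
defines a homomorphism $\mathcal{T}_\Lambda\to M_m\otimes\mathcal{T}_\Gamma$
under which
\[
t_v\mapsto\sum_{p(u)=v}1\otimes t_u
\qquad\text{and}\qquad
\Delta_v\mapsto\sum_{p(u)=v}1\otimes\Delta_u .
\]
It lifts $\iota$, so it is a morphism of extensions. It induces $mp^*$ on both
copies of $\ZZ\Lambda^0$, and the diagram commutes by naturality of the six-term
sequence.
\end{proof}

\end{document}
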